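\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,booktabs}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\tl}{\underline{\theta}}

\title{Sharp Bounds on Individual-Level Parameters from Aggregate Data: Closed Forms and Computational Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When only group-level marginals are observed, the sharp bounds on a linear combination of $s$ conditional means are known to be the values of two nonconvex programs. I solve these programs. If no combination of covariates is ruled out in advance, conditional means and average predictive effects have closed-form sharp bounds. For every fixed $s$, the bounds can be computed exactly in polynomial time, whatever the numbers of groups and covariates. I also obtain exact solutions under monotonicity restrictions. No efficient method exists for unrestricted $s$ unless $\mathrm{P}=\mathrm{NP}$: with two covariates it is NP-hard even to tell whether the data nearly point identify the parameter or leave it nearly unrestricted.
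\end{abstract}

\section{Introduction}

Since \cite{duncan1953}, researchers have used group averages to bound relationships among individuals. With one covariate the bounds are simple formulas, and \cite{cross2002} and \cite{cho2008} treat several covariates whose joint distribution is known. Published tables, however, usually report one covariate at a time.

\citet[Proposition 1]{moon2024} characterizes what such data reveal. The sharp identified set for a linear combination of conditional means is an interval whose endpoints solve nonconvex programs, with unknowns for every group and every combination of covariates. She recommends local search from several starting points. A local optimum can give an interval that is too narrow, and the search is costly: her application merges school districts into five counties to ease computation.

In this paper I determine when these programs can be solved efficiently, and I solve them in those cases. When all combinations of covariates are allowed, I give closed forms for a conditional mean and for the difference between any two conditional means. Each bound on a difference depends on the data through seven sums over groups. I give exact solutions under monotonicity for conditional means and for gaps across an unordered covariate. For a general combination of $s$ conditional means, one pass through the data reduces the programs to a problem whose size depends only on $s$.

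I then show that the hypotheses cannot be dropped. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time method can distinguish an identified set of width at most $\varepsilon$ from one that fills all but $2\varepsilon$ of the parameter space $[0,1]$. Exact computation is NP-hard on every efficiently generated family of designs with two or more covariates and a growing number of target cells. Even a single difference becomes NP-hard if some covariate combinations are excluded, or if monotonicity is imposed in the covariate being compared.

This paper is related to work on ecological inference that adds assumptions linking group composition to outcomes \citep{elzayn2025,mccartan2025}, and to bounds on the entries of a contingency table \citep{frechet1935,dobra2000}. To my knowledge, neither literature solves the programs considered here. These programs optimize a sum of ratios, a problem that is NP-hard over general polytopes already for two ratios \citep{matsui1996}, so the positive results depend on the structure of aggregate data. The general algorithm uses a decomposition of \cite{angulo2015} and the edge-direction method of \cite{gritzmann1993} and \cite{onn2004}. The negative results use a theorem of \cite{dinur2005} and adapt constructions of \cite{matsui1996} and \cite{deloera2006}.

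Section \ref{sec:id} derives the closed forms. Section \ref{sec:comp} gives the general algorithm and the hardness results. Section \ref{sec:num} contains a numerical illustration, and Section \ref{sec:con} concludes. All proofs are in the appendices.

\section{Identification}\label{sec:id}

I use the model of \cite{moon2024}, with the bounded outcome rescaled to $[0,1]$.

\begin{assumption}\label{a1}
\begin{enumerate}[label=(\roman*)]
\item $Y_i\in[0,1]$, and $G_i\in\{1,\dots,G\}$ with $\pi_g=\P[G_i=g]>0$.
\item $X_i=(X_{1i},\dots,X_{Li})$ lies in a known subset $\X$ of a finite product $\X_1\times\dots\times\X_L$.
\item For every $g$ and $\ell$ the researcher observes $\pi_g$, the number $y_g=\pi_g\E[Y_i|G_i=g]$, and the measure $m_{\ell g}(\cdot)=\P[X_{\ell i}\in\cdot\,,G_i=g]$.
\end{enumerate}
\end{assumption}

Assumption \ref{a1} is maintained throughout. I call the elements of $\X$ \emph{cells}. The \emph{distance} between two cells is the number of covariates in which they differ, and cells at distance one are \emph{adjacent}. For distinct \emph{target cells} $x_1,\dots,x_s$ and given weights $\lambda_k$, the parameter is
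\[
\theta=\sum_{k=1}^s\lambda_k\,\E[Y_i|X_i=x_k].
\]

A \emph{table} for group $g$ is a measure $p_g$ on $\X$ with marginals $m_{1g},\dots,m_{Lg}$. The identified set $D$ of \cite{moon2024} consists of the values $\sum_k\lambda_kd_k$, with $d\in[0,1]^s$, for which there are tables $p_g$ and functions $c_g:\X\to[0,1]$ such that
\begin{equation}\label{eq:moon}
\sum_{x}c_g(x)p_g(x)=y_g\quad\forall g,\qquad d_k\sum_gp_g(x_k)=\sum_gc_g(x_k)p_g(x_k)\quad\forall k.
\end{equation}
Here $c_g(x)$ stands for $\E[Y_i|X_i=x,G_i=g]$. As in her definition, $d_k$ is free in $[0,1]$ if $x_k$ has no mass. Her Proposition 1 states that $D$ is sharp and is an interval, which I write as $[\tl,\tu]$. Replacing $Y_i$ by $1-Y_i$ turns lower bounds into upper bounds, so I state formulas for $\tu$ only.

Call $c_g(x)p_g(x)$ the \emph{success mass} and $(1-c_g(x))p_g(x)$ the \emph{failure mass} of $x$ in group $g$. Let $Q_g$ be the polytope of vectors $(p_g(x_k))_{k\le s}$ generated by tables. The attainable success and failure masses of the target cells form the polytope
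\begin{equation}\label{eq:Rg}
R_g=\Big\{(\sigma,f)\in\R_+^{2s}:\ \sigma+f\in Q_g,\ \sum_k\sigma_k\le y_g,\ \sum_kf_k\le\pi_g-y_g\Big\},
\end{equation}
because the last two inequalities say exactly that the remaining successes fit into the remaining cells. With the Minkowski sum $R=R_1+\dots+R_G$,
\begin{equation}\label{eq:D}
D=\big\{\lambda'd:\ d\in[0,1]^s,\ \exists(\sigma,f)\in R\text{ with }d_k(\sigma_k+f_k)=\sigma_k\ \forall k\big\}.
\end{equation}

Write $t^+=\max\{t,0\}$ and $\beta(A,B)=B/(A+B)$, with $\beta(0,0)=0$. On $\R_+^2$ the function $\beta$ is nonincreasing in $A$, nondecreasing in $B$ and lower semicontinuous. The largest $d_k$ allowed in \eqref{eq:D} is $1-\beta(\sigma_k,f_k)$, and the smallest is $\beta(f_k,\sigma_k)$.

Most results use the following condition, which holds in all the simulations and in the application of \cite{moon2024}.

\begin{assumption}\label{a2}
$\X=\X_1\times\dots\times\X_L$.
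\end{assumption}

For a product set $A=\prod_\ell A_\ell$, let $\phi_g(A)=\pi_g-\sum_\ell m_{\ell g}(\X_\ell\setminus A_\ell)$, and write $\phi_g(x)=\phi_g(\{x\})$.

\begin{proposition}\label{p:one}
Let $\theta=\E[Y_i|X_i=x_1]$ and $Q_g=[\underline p_g,\overline p_g]$. Then
\[
\tu=1-\beta\Big(\sum_g\min\{\overline p_g,y_g\},\ \sum_g(\underline p_g-y_g)^+\Big).
\]
Under Assumption \ref{a2}, $\underline p_g=\phi_g(x_1)^+$ and $\overline p_g=\min_\ell m_{\ell g}(x_{1\ell})$.
\end{proposition}

The reason is that a single table maximizes the successes and minimizes the failures in the cell. The formula has the form of the upper conditional probability of \cite{fagin1991}, and for $L=1$ it is the Duncan--Davis bound.

For a difference $\E[Y_i|X_i=x_1]-\E[Y_i|X_i=x_2]$, the best tables for the two cells can conflict. Let $\kappa+1$ be the distance between $x_1$ and $x_2$. Put $y_{1g}=y_g$ and $y_{2g}=\pi_g-y_g$. Let $\rho_g$ be the minimum of $m_{\ell g}(x_{1\ell})$ over the covariates on which the cells agree, with $\rho_g=\pi_g$ if there are none. For $\{k,j\}=\{1,2\}$ define
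\begin{align*}
\bar a_{kg}&=\min\Big\{y_{kg},\ \min_\ell m_{\ell g}(x_{k\ell})\Big\},&
\bar b_{kg}&=\big(\phi_g(x_k)+\kappa\bar a_{jg}-y_{kg}\big)^+,\\
\delta_{0g}&=(\bar a_{1g}+\bar a_{2g}-\rho_g)^+,&
\delta_{kg}&=\min\{\bar a_{jg},\ \bar b_{kg}/\kappa\},
\end{align*}
with $\delta_{1g}=\delta_{2g}=0$ if $\kappa=0$. Denote their sums over groups by $\bar A_1,\bar A_2,\bar B_1,\bar B_2,\Delta_0,\Delta_1,\Delta_2$. On the box $\mathcal T=[0,\Delta_0]\times[0,\Delta_1]\times[0,\Delta_2]$ define
\begin{equation}\label{eq:box}
\begin{aligned}
A_1(t)&=\bar A_1-t_0-t_2,& B_1(t)&=\bar B_1-\kappa t_1,\\
A_2(t)&=\bar A_2-(\Delta_0-t_0)-t_1,\qquad& B_2(t)&=\bar B_2-\kappa t_2,
\end{aligned}
\end{equation}
and $P_k=A_k+B_k$. Along an edge of $\mathcal T$ the quantity $\gamma_k=\dot B_kP_k-B_k\dot P_k$ is constant, where dots denote derivatives along the edge. Let $\mathcal C$ contain the vertices of $\mathcal T$ and, for each edge, the solution of the linear equation $\sqrt{|\gamma_2|}\,P_1(t)=\sqrt{|\gamma_1|}\,P_2(t)$ on that edge if there is exactly one. Thus $\mathcal C$ has at most $20$ points.

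\begin{proposition}\label{p:two}
Let Assumption \ref{a2} hold and let $\theta=\E[Y_i|X_i=x_1]-\E[Y_i|X_i=x_2]$. Then
\[
\tu=1-\min_{t\in\mathcal C}\big\{\beta(A_1(t),B_1(t))+\beta(A_2(t),B_2(t))\big\}.
\]
Suppose in addition that the cells are adjacent. Then $\tu=1$ if $\bar B_1=\bar B_2=0$. Otherwise
\begin{equation}\label{eq:ape}
\tu=1-\frac{\bar B_1}{P^*}-\frac{\bar B_2}{T-P^*},\qquad T=\bar A_1+\bar A_2+\bar B_1+\bar B_2-\Delta_0,
\end{equation}
where $0/0=0$ and $P^*$ is the point of $[\bar A_1+\bar B_1-\Delta_0,\ \bar A_1+\bar B_1]$ nearest to $T\sqrt{\bar B_1}\big/\big(\sqrt{\bar B_1}+\sqrt{\bar B_2}\big)$.
\end{proposition}

The proof shows that each group faces at most one of three trade-offs, and that the rate of each trade-off is the same in all groups. The three coordinates of $\mathcal T$ correspond to these trade-offs.

I next add shape restrictions. Give each $\X_\ell$ a partial order, and call a covariate \emph{unordered} if no two distinct values of it are comparable. With $\preceq$ the product order, add to \eqref{eq:moon} the restriction
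\begin{equation}\label{eq:mono}
c_g(x)\le c_g(x')\quad\text{for all }g\text{ and all }x\preceq x'.
\end{equation}
I continue to write $\tu$ for the largest attainable value of $\lambda'd$. For lower bounds, replace $Y_i$ by $1-Y_i$ and reverse the order. Define
\[
\mu_g=\max\big\{y_g,\ \phi_g(\{x:x\succeq x_1\})\big\},\qquad a_g(p)=\frac{y_g}{\mu_g}\min\{p,\mu_g\},
\]
with $0/0=0$. Let $p_g^*$ be the point of $[\underline p_g,\overline p_g]$ nearest to $\mu_g$.

\begin{proposition}\label{p:mono}
Let Assumption \ref{a2} and restriction \eqref{eq:mono} hold.
\begin{enumerate}[label=(\roman*)]
\item Let $\theta=\E[Y_i|X_i=x_1]$, and number the groups so that $y_g/\mu_g$ is nonincreasing. If $\sum_g\underline p_g=0$ then $\tu=1$. Otherwise
\[
\tu=\max_{0\le j\le G}\ \frac{\sum_{g\le j}a_g(p_g^*)+\sum_{g>j}a_g(\underline p_g)}{\sum_{g\le j}p_g^*+\sum_{g>j}\underline p_g}.
\]
\item Let $\theta=\E[Y_i|X_i=x_1]-\E[Y_i|X_i=x_2]$, where the cells differ in a single, unordered covariate. Then $\tu$ can be computed exactly in polynomial time.
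\end{enumerate}
\end{proposition}

Restriction \eqref{eq:mono} is not convex in the success and failure masses. The proof shows that, for these parameters, the relevant boundary of each group's feasible set is nevertheless that of a polytope.

\begin{remark}\label{r:sub}
Suppose the subgroup means $\E[Y_i|X_{\ell i},G_i]$ are observed for every $\ell$. Then the success masses and the failure masses of each group have known marginals of their own, and no other constraint links them. This is Assumption \ref{a1} with $2G$ groups, in each of which the outcome is identically $0$ or $1$. Propositions \ref{p:one}, \ref{p:two} and \ref{p:fpt} therefore apply to such data as well.
\end{remark}

\section{Computation}\label{sec:comp}

In statements about computation, the data and weights are rational numbers written in binary. The input lists the target cells, and it lists $\X$ only when Assumption \ref{a2} is not imposed. Under Assumption \ref{a2} the number of cells can thus be exponential in the input length. To compute a number \emph{exactly} is to return an integer polynomial that vanishes at it and an interval that isolates it from the other roots.

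\subsection{A general algorithm}

Let $H_g(v)=\max_{u\in R_g}v'u$, and let $N=G(1+\sum_\ell|\X_\ell|)$ measure the size of the data set.

\begin{proposition}\label{p:fpt}
Suppose that Assumption \ref{a2} holds or that $L\le2$. There is a set $V\subset\mathbb Q^{2s}$ of size $2^{O(s^4)}$, depending only on $\X$ and the target cells, such that
\[
R=\Big\{u:\ v'u\le\sum_gH_g(v)\ \ \forall v\in V\Big\}.
\]
For any weights, $\tl$ and $\tu$ can be computed exactly in time $2^{O(s^5)}$ times a fixed polynomial in the input length. Under Assumption \ref{a2}, all the sums $\sum_gH_g(v)$ can be obtained with $2^{O(s^4)}N$ arithmetic operations.
\end{proposition}

The main step is to describe $Q_g$ by inequalities whose number depends only on $s$ and whose coefficients are the same in all groups. The constants are large, so the closed forms should be used when they apply.

\subsection{Limits to computation}

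One would like a polynomial-time method for all $s$, or at least valid bounds that are close to sharp. Neither is available.

\begin{proposition}\label{p:gap}
Let $\X=\{0,1\}\times\{0,\dots,s\}$ and $\theta=\sum_{k=1}^s\lambda_k\E[Y_i|X_i=(1,k)]$, where the weights are nonnegative and sum to one.
\begin{enumerate}[label=(\roman*)]
\item For every fixed $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish data with $D\subseteq[0,\varepsilon]$ from data with $D\supseteq[\varepsilon,1-\varepsilon]$.
\item Under the exponential time hypothesis, no algorithm computes $\tu$ to within $1/(4s)$ in time $2^{o(s)}$ times a polynomial in the input length.
\end{enumerate}
Both statements also hold for the adjusted gap $\sum_k\lambda_k\big(\E[Y_i|X_i=(1,k)]-\E[Y_i|X_i=(0,k)]\big)$.
\end{proposition}

Thus, unless $\mathrm{P}=\mathrm{NP}$, any polynomial-time procedure that always returns valid bounds must sometimes report almost all of $[0,1]$ when the parameter is almost point identified.

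\begin{remark}
When $\X$ is listed, one linear program in the success and failure masses decides whether a box $\prod_k[\underline d_k,\overline d_k]\subseteq[0,1]^s$ contains a feasible $d$. It imposes $\underline d_k(\sigma_k+f_k)\le\sigma_k\le\overline d_k(\sigma_k+f_k)$. Solving $\lceil1/\varepsilon\rceil^s$ such programs gives both endpoints to within $\varepsilon\sum_k|\lambda_k|$. The exponent in part (ii) is therefore tight up to a factor of order $\log s$.
\end{remark}

Hardness does not depend on a special arrangement of the target cells. By a \emph{growing family of designs} I mean a sequence $(\X^n,S^n)$, computable in time polynomial in $n$, in which $\X^n$ is a product of at least two sets, each with at least two elements, and $S^n\subseteq\X^n$ contains at least $n$ cells.

\begin{proposition}\label{p:every}
For every growing family of designs, deciding whether $\tu\ge\theta_0$ for a given rational $\theta_0$ is NP-hard on problems in which, for some $n$, $\X=\X^n$ and the target cells lie in $S^n$.
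\end{proposition}

With one covariate the tables are known and \eqref{eq:moon} is linear. With two or more, Propositions \ref{p:fpt} and \ref{p:every} give a dichotomy under Assumption \ref{a2}: bounded families are solvable in polynomial time, and growing families are NP-hard. The last result concerns the remaining hypotheses of Propositions \ref{p:two}--\ref{p:fpt}.

\begin{proposition}\label{p:need}
For $\theta=\E[Y_i|X_i=x_1]-\E[Y_i|X_i=x_2]$, deciding whether $\tu\ge\theta_0$ is NP-hard in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $L=3$, $G=3$, and Assumption \ref{a2} is not imposed;
\item $\X=\{0,1\}^2$, $x_1=(0,0)$, $x_2=(1,0)$, and $c_g(0,w)\le c_g(1,w)$ is imposed for all $g$ and $w$.
\end{enumerate}
\end{proposition}

\section{Numerical Illustration}\label{sec:num}

Table \ref{tab} evaluates the formulas for the three simulation designs of \cite{moon2024}. They agree with her numerical solutions to within $0.001$.

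\begin{table}[ht]
\centering
\caption{Closed-form bounds and published numerical bounds}\label{tab}
\small
\begin{tabular}{clcccc}
\toprule
&&\multicolumn{2}{c}{No restrictions}&\multicolumn{2}{c}{Monotonicity}\\
Design&Bound&Formula&Published&Formula&Published\\
\midrule
1&Lower, $d_{100}$&0.116&0.116&0.223&0.223\\
1&Upper, $d_{110}$&0.940&0.940&0.760&0.760\\
2&Lower, $d_{100}$&0.330&0.330&0.517&0.518\\
2&Upper, $d_{110}$&1&1&0.871&0.871\\
3&Lower, $d_{100}-d_{000}$&0.416&0.417&&\\
\bottomrule
\end{tabular}

\smallskip
\begin{minipage}{0.9\textwidth}\footnotesize
\textit{Notes}: $d_x=\E[Y_i|X_i=x]$. The formulas use the published marginals, which are rounded to three decimals, and group shares $5/8,3/32,3/32,3/32,3/32$. Monotonicity means that $c_g$ is nonincreasing in the second and third covariates.
\end{minipage}
\end{table}

Bounding a difference directly can determine its sign when separate bounds do not. Take two binary covariates, adjacent target cells, and three groups of relative sizes $1,2,4$. Everyone in the first group is at $x_1$ with $Y_i=0$. Everyone in the second is at $x_2$ with $Y_i=1$. In the third, the outcome and both covariates have mean $1/2$. Proposition \ref{p:one} gives $d_1\le2/3$ and $d_2\ge1/2$, hence only $d_1-d_2\le1/6$. In units of relative size, $\bar A_1=\bar A_2=\Delta_0=2$, $\bar B_1=1$ and $\bar B_2=2$, so \eqref{eq:ape} gives
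\[
\tu=1-(1+\sqrt2)^2/5\approx-0.166.
\]
This bound is irrational, so it is not the value of any linear program with rational coefficients.

\section{Conclusion}\label{sec:con}

When all covariate combinations are allowed, sharp bounds from aggregate data are explicit for conditional means and their differences, and exactly computable in polynomial time for any fixed number of target cells. For general linear combinations it is NP-hard even to learn whether the data are informative. I have not determined the optimal dependence on $s$ for exact computation, or whether approximation is easier when $G$ is fixed. The exact solutions also do not cover monotonicity and subgroup means imposed together.

\begin{thebibliography}{99}\small
\bibitem[Angulo et~al.(2015)]{angulo2015} Angulo, G., S. Ahmed, S.~S. Dey, and V. Kaibel (2015). Forbidden vertices. \emph{Mathematics of Operations Research} 40, 350--360.
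\bibitem[Cho and Manski(2008)]{cho2008} Cho, W.~K.~T. and C.~F. Manski (2008). Cross-level/ecological inference. In \emph{The Oxford Handbook of Political Methodology}.
\bibitem[Cross and Manski(2002)]{cross2002} Cross, P.~J. and C.~F. Manski (2002). Regressions, short and long. \emph{Econometrica} 70, 357--368.
\bibitem[De~Loera and Onn(2006)]{deloera2006} De Loera, J.~A. and S. Onn (2006). All linear and integer programs are slim 3-way transportation programs. \emph{SIAM Journal on Optimization} 17, 806--821.
\bibitem[Dinkelbach(1967)]{dinkelbach1967} Dinkelbach, W. (1967). On nonlinear fractional programming. \emph{Management Science} 13, 492--498.
\bibitem[Dinur et~al.(2005)]{dinur2005} Dinur, I., V. Guruswami, S. Khot, and O. Regev (2005). A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM Journal on Computing} 34, 1129--1146.
\bibitem[Dobra and Fienberg(2000)]{dobra2000} Dobra, A. and S.~E. Fienberg (2000). Bounds for cell entries in contingency tables given marginal totals and decomposable graphs. \emph{PNAS} 97, 11885--11892.
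\bibitem[Duncan and Davis(1953)]{duncan1953} Duncan, O.~D. and B. Davis (1953). An alternative to ecological correlation. \emph{American Sociological Review} 18, 665--666.
\bibitem[Elzayn et~al.(2025)]{elzayn2025} Elzayn, H. et al. (2025). Monotone ecological inference. arXiv:2504.14752.
\bibitem[Fagin and Halpern(1991)]{fagin1991} Fagin, R. and J.~Y. Halpern (1991). A new approach to updating beliefs. In \emph{Uncertainty in Artificial Intelligence 6}.
\bibitem[Fr\'echet(1935)]{frechet1935} Fr\'echet, M. (1935). G\'en\'eralisation du th\'eor\`eme des probabilit\'es totales. \emph{Fundamenta Mathematicae} 25, 379--387.
\bibitem[Garey and Johnson(1979)]{garey1979} Garey, M.~R. and D.~S. Johnson (1979). \emph{Computers and Intractability}. Freeman.
\bibitem[Gritzmann and Sturmfels(1993)]{gritzmann1993} Gritzmann, P. and B. Sturmfels (1993). Minkowski addition of polytopes: computational complexity and applications to Gr\"obner bases. \emph{SIAM Journal on Discrete Mathematics} 6, 246--269.
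\bibitem[Impagliazzo et~al.(2001)]{ipz2001} Impagliazzo, R., R. Paturi, and F. Zane (2001). Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences} 63, 512--530.
\bibitem[Matsui(1996)]{matsui1996} Matsui, T. (1996). NP-hardness of linear multiplicative programming and related problems. \emph{Journal of Global Optimization} 9, 113--119.
\bibitem[McCartan and Kuriwaki(2025)]{mccartan2025} McCartan, C. and S. Kuriwaki (2025). Identification and semiparametric estimation of conditional means from aggregate data. arXiv:2509.20194.
\bibitem[Moon(2024)]{moon2024} Moon, S. (2024). Partial identification of individual-level parameters using aggregate data in a nonparametric model. arXiv:2403.07236.
\bibitem[Onn and Rothblum(2004)]{onn2004} Onn, S. and U.~G. Rothblum (2004). Convex combinatorial optimization. \emph{Discrete \& Computational Geometry} 32, 549--566.
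\bibitem[Renegar(1992)]{renegar1992} Renegar, J. (1992). On the computational complexity and geometry of the first-order theory of the reals, I--III. \emph{Journal of Symbolic Computation} 13, 255--352.
\end{thebibliography}

\appendix
\section{Appendix: Additional Results}

In the first two lemmas, $r=(r_\ell)$ is a family of measures on finite sets with common total $|r|$. A table is a measure on the full product with these marginals. For a product set $A$, put $\phi(A;r)=|r|-\sum_\ell r_\ell(A_\ell^c)$. To \emph{remove} mass $a$ at a cell is to subtract $a$ from each marginal at that cell's value.

\begin{lemma}\label{l:fr}
\begin{enumerate}[label=(\alph*)]
\item The mass that tables give to a product set $A$ ranges over $[\phi(A;r)^+,\min_\ell r_\ell(A_\ell)]$.
\item A table that gives $x$ mass $\phi(x;r)$ has no mass at distance two or more from $x$.
\item Removing mass $a$ at distance $j$ from $x$ adds $(j-1)a$ to $\phi(x;r)$.
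\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the sharp inequality of \cite{frechet1935}. In (b), the union bound for the events ``coordinate $\ell$ differs from that of $x$'' is an equality, so their pairwise intersections have no mass. In (c), the total falls by $a$ and the sum over $\ell$ falls by $ja$.
\end{proof}

The next lemma is a case of a result in \citet[Section 2]{angulo2015}. A table \emph{avoids} a set if it gives the set no mass.

\begin{lemma}\label{l:comp}
Split a set $S$ of cells into connected components under adjacency. If each component is avoided by some table, then some table avoids $S$.
\end{lemma}

\begin{proof}
Suppose no table avoids $S$. By Farkas' lemma there is a function $F(x)=\sum_\ell F_\ell(x_\ell)$ that is nonnegative outside $S$ and has $\sum_\ell\int F_\ell\,dr_\ell<0$. Every table therefore gives mass to $\{F<0\}\subseteq S$. This set is connected: from any of its cells, changing one coordinate at a time to a fixed minimizer of $F_\ell$ never raises $F$. It thus lies in one component, which no table avoids.
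\end{proof}

\begin{lemma}\label{l:edge}
Let $E\subset\mathbb Q^n$ be a finite set that contains the coordinate vectors and a nonzero vector parallel to each edge of the rational polytopes $R_1,\dots,R_G$. Let $V$ contain two opposite normals to each hyperplane spanned by $n-1$ elements of $E$, and let $H_g(v)=\max_{u\in R_g}v'u$.
\begin{enumerate}[label=(\alph*)]
\item $R=\sum_gR_g$ equals $\{u:v'u\le\sum_gH_g(v)\ \forall v\in V\}$.
\item Suppose $n=2s$ and the $R_g\subset\R_+^{2s}$ are given by inequalities. Then the endpoints of \eqref{eq:D} can be computed exactly in time $|E|^{O(s^2)}$ times a polynomial in the length of the input.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A face of a Minkowski sum is a sum of faces, so each edge of the sum is parallel to an edge of a summand. Hence the full-dimensional polytope $R+[-\epsilon,\epsilon]^n$ has all its facet normals in $V$, up to scale. A point that satisfies the stated inequalities lies in this polytope for every $\epsilon>0$, and therefore in $R$. The reverse inclusion is immediate.

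(b) There are at most $2|E|^{2s-1}$ inequalities, and each $H_g(v)$ is the value of a linear program. So \eqref{eq:D} is defined by $O(|V|+s)$ polynomials of degree at most two, with $3s$ existentially quantified variables and one free variable. For $M$ such polynomials, quantifier elimination takes $(2M)^{O(s)}$ bit operations times a fixed polynomial in the coefficient length \citep{renegar1992}. It describes $D$ by signs of univariate polynomials. Isolating their real roots gives the endpoints.
\end{proof}

\section{Appendix: Proofs}

I omit the subscript $g$ while a group is fixed.

\subsection{Proof of Proposition \ref{p:one}}

In each group $\sigma_1\le\min\{\overline p,y\}$ and $f_1\ge(\underline p-y)^+$. Let $p$ be the point of $[\underline p,\overline p]$ nearest to $y$. Then $(\min\{p,y\},(p-y)^+)$ belongs to \eqref{eq:Rg} and attains both bounds. Summing over groups and using the monotonicity of $\beta$ gives the formula. The last sentence is Lemma \ref{l:fr}(a). \qed

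\subsection{Proof of Proposition \ref{p:two}}

\emph{Step 1: one group.} The success and failure masses form an arbitrary table on $\X\times\{0,1\}$ whose last marginal gives mass $y$ to the value $1$. Let $a_1,a_2$ be the masses at $(x_1,1),(x_2,0)$, and let $b_1,b_2$ be those at $(x_1,0),(x_2,1)$. Then $1-\tu$ is the minimum of
\[
\Phi=\sum_{k=1}^2\beta\Big(\sum_ga_{kg},\sum_gb_{kg}\Big).
\]
Raising an $a_k$ or lowering a $b_k$ cannot increase $\Phi$.

Removing $a_1$ at $(x_1,1)$ and $a_2$ at $(x_2,0)$ leaves nonnegative marginals $r$ exactly when
\begin{equation}\label{eq:poly}
0\le a_k\le\bar a_k,\qquad a_1+a_2\le\rho.
\end{equation}
By Lemma \ref{l:fr}(c), the values of $\phi(\cdot\,;r)$ at $(x_1,0)$ and $(x_2,1)$ are
\[
\psi_1=\phi(x_1)-y_1+\kappa a_2,\qquad \psi_2=\phi(x_2)-y_2+\kappa a_1.
\]
Hence $b_k\ge\psi_k^+$. These two cells are at distance $\kappa+2\ge2$, and I claim that one table with marginals $r$ attains both bounds. If some $\psi_k>0$, this follows from Lemma \ref{l:fr}(a) and (b). Otherwise each cell can be avoided, and Lemma \ref{l:comp} shows that both can. Restoring the removed masses gives a table with $b_k=\psi_k^+$ and with at least $a_1,a_2$ at $(x_1,1),(x_2,0)$. So I may minimize $\Phi$ over \eqref{eq:poly}, setting $b_k=\psi_k^+$ in every group.

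\emph{Step 2: at most one of $\delta_0,\bar b_1,\bar b_2$ is positive.} Remove $\bar a_2$ at $x_2$ from the covariate marginals. By Lemma \ref{l:fr}, $\phi(x_1)+\kappa\bar a_2$ is at most the remaining total and at most each remaining marginal mass at $x_1$. Thus $\bar b_1>0$ implies that $y_1+\bar a_2<\rho$ and that $y_1<m_\ell(x_{1\ell})$ for all $\ell$. The first inequality gives $\delta_0=0$. The same argument applies to $\bar b_2$. If both were positive, a covariate on which the cells differ would satisfy $\pi=y_1+y_2<m_\ell(x_{1\ell})+m_\ell(x_{2\ell})\le\pi$, a contradiction.

\emph{Step 3: summing over groups.} If $\bar b_1=\bar b_2=0$, then $b_1=b_2=0$ throughout \eqref{eq:poly}. I may therefore restrict attention to the maximal points
\[
(a_1,a_2)=(\bar a_1-t,\ \bar a_2-\delta_0+t),\qquad t\in[0,\delta_0].
\]
If $\bar b_1>0$, then \eqref{eq:poly} is a rectangle on which $b_2=0$. Raising $a_1$ to $\bar a_1$, and raising $a_2$ to $\bar a_2-\delta_1$ if it is smaller, does not change $b_1$. This leaves
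\[
(a_1,a_2,b_1)=(\bar a_1,\ \bar a_2-t,\ \bar b_1-\kappa t),\qquad t\in[0,\delta_1].
\]
The case $\bar b_2>0$ is symmetric. Adding these segments over groups gives \eqref{eq:box}, so $1-\tu=\min_{\mathcal T}\Phi$.

\emph{Step 4: locating the minimum.} Let $\beta_1,\beta_2$ be the two terms of $\Phi$ at a minimizer. The polytope $\mathcal T\cap\{B_1\le\beta_1P_1\}$ contains that minimizer, so it has a vertex at which the affine function $B_2-\beta_2P_2$ is nonpositive. There $\Phi\le\beta_1+\beta_2$. A vertex of a box cut by one half-space is a vertex of the box or lies on one of its edges.

In the interior of an edge, each $P_k$ is either positive or identically zero, and in the latter case $\gamma_k=0$. Hence $\dot\Phi=\sum_{k:\gamma_k\ne0}\gamma_k/P_k^2$. If this vanishes identically, an endpoint is at least as good, by lower semicontinuity. Otherwise it can vanish only when $\gamma_1\gamma_2<0$, at the unique solution of $\sqrt{|\gamma_2|}P_1=\sqrt{|\gamma_1|}P_2$. So $\mathcal C$ contains a minimizer.

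For adjacent cells, $\Delta_1=\Delta_2=0$, $B_k=\bar B_k$ and $P_1+P_2=T$. Minimizing the convex function $\bar B_1/P_1+\bar B_2/(T-P_1)$ over the range of $P_1$ gives \eqref{eq:ape}. \qed

\subsection{Proof of Proposition \ref{p:mono}}

Fix a group. Suppose $x_1,x_2$ differ only in covariate $1$, which is unordered, and let $w_\ell$ be their common value for $\ell\ge2$. Put $\alpha_k=m_1(x_{k1})$ and $p_k=p(x_k)$. Define the product sets $\U_1=\{x\succeq x_1\}$ and $\U_2=\{x\preceq x_2\}$, and let $\mu_k=\max\{y_k,\phi(\U_k)\}$. As before, $a_1$ is the success mass of $x_1$ and $a_2$ is the failure mass of $x_2$.

Every feasible $(p,c)$ satisfies
\begin{gather}
0\le p_k\le\alpha_k,\qquad \phi(\{x_1,x_2\})\le p_1+p_2\le\rho,\label{eq:m1}\\
0\le a_k\le(y_k/\mu_k)\min\{p_k,\mu_k\}.\label{eq:m2}
\end{gather}
The first line follows from Lemma \ref{l:fr}(a). For the second, monotonicity gives $c(x_1)p(\U_1)\le y_1$. Also $p(\U_1)\ge\max\{p_1,\phi(\U_1)\}$ and $c(x_1)\le1$. Hence $c(x_1)\max\{p_1,\mu_1\}\le y_1$, which gives \eqref{eq:m2} for $k=1$. The case $k=2$ is symmetric.

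I claim that for every pair satisfying \eqref{eq:m1}, both upper bounds in \eqref{eq:m2} are attained together. Since $\alpha_1+\alpha_2\le y_1+y_2$, I may assume that $\alpha_2\le y_2$; otherwise exchange the cells, replace $Y_i$ by $1-Y_i$ and reverse the order.

Remove $p_k$ at $x_k$, and represent the remaining population by an interval. Its first $\alpha_1-p_1$ units receive $X_1=x_{11}$, and the next $\alpha_2-p_2$ receive $X_1=x_{21}$. Starting from the left end, lay down consecutive blocks. First, for each $\ell\ge2$, lay a block of length $m_\ell(\U_{1\ell}^c)$ on which $X_\ell\notin\U_{1\ell}$. Then, for each $\ell\ge2$, lay a block of length $m_\ell(\U_{1\ell}\setminus\{w_\ell\})$ on which $X_\ell\in\U_{1\ell}\setminus\{w_\ell\}$. Stop once $\alpha_1+\alpha_2-p_1-p_2$ units are covered. The lower bound on $p_1+p_2$ in \eqref{eq:m1} says that the blocks suffice. Assign all remaining values in any way that matches the marginals, and restore the removed masses.

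The resulting table has $p(x_k)=p_k$, and $u=p(\U_1)$ satisfies
\[
u\le p_1+\Big(\alpha_1-p_1-\sum_{\ell\ge2}m_\ell(\U_{1\ell}^c)\Big)^+=\max\{p_1,\phi(\U_1)\}.
\]
The reverse inequality always holds. If $y<u$, set $c=y/u$ on $\U_1$ and $c=0$ elsewhere. If $y\ge u$, set $c=1$ on $\U_1$ and $c=0$ on $\{X_1=x_{21}\}$, and give $c$ a constant value elsewhere that makes the total success mass $y$. Such a value exists in $[0,1]$ because $u\le y\le\pi-\alpha_2$. In both cases $c$ satisfies \eqref{eq:mono}, because $\U_1$ is closed upward and comparable cells share the first covariate. Moreover $a_2=p_2$, and $a_1$ equals its bound. This proves the claim.

For (ii), the objective is nondecreasing in each $a_{kg}$ when the $p_{kg}$ are fixed. By the claim, $\tu$ is unchanged if each group's feasible set is replaced by the polytope of vectors $(\sigma,f)=(a_1,p_2-a_2,p_1-a_1,a_2)$ satisfying \eqref{eq:m1} and \eqref{eq:m2}. Each such polytope has a bounded number of edges. Lemma \ref{l:edge}(b) applies with $s=2$ and $|E|=O(G)$.

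For (i), apply the claim after adding an unordered binary covariate whose second value has no mass. The largest success mass of $x_1$, given $p_g\in[\underline p_g,\overline p_g]$, is then $a_g(p_g)$. If every $\underline p_g=0$, the cell can be empty and $\tu=1$. Otherwise $\tu=\max\sum_ga_g(p_g)/\sum_gp_g$. As in \cite{dinkelbach1967}, the maximum of $\sum_g(a_g(p_g)-\tu p_g)$ is zero, and each of its maximizers attains $\tu$. The $g$th term has slope $y_g/\mu_g-\tu$ below $\mu_g$ and slope $-\tu$ above it. It is therefore maximized at $p_g^*$ if $y_g/\mu_g>\tu$, and at $\underline p_g$ otherwise. This choice is one of the $G+1$ feasible choices in the statement. \qed

\subsection{Proof of Proposition \ref{p:fpt}}

\emph{Step 1.} I show that $Q_g=\{p:Mp\le b_g\}$, where $M$ has $2^{O(s^2)}$ rows and does not depend on the data.

Let Assumption \ref{a2} hold. For $p\in\R_+^s$, let $r$ be the marginals left after removing $p_k$ at each $x_k$. Then $p\in Q_g$ if and only if $r\ge0$ and some table with marginals $r$ avoids all target cells. The condition $r\ge0$ consists of upper bounds on sums $\sum_{k\in I}p_k$. Keeping the tightest bound for each $I$ leaves at most $2^s$ rows. By Lemma \ref{l:comp}, it remains to describe when a single component $C$ of the target cells can be avoided.

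Let $J$ be the set of covariates that vary within $C$, and let $C_J$ be the projection of $C$ on them. For $\ell\notin J$ let $w_\ell$ be the common value. Let $\nu(r)$ be the least mass of $C_J$ over tables with marginals $(r_\ell)_{\ell\in J}$, with $\nu(r)=|r|$ if $J$ is empty. Then $C$ can be avoided if and only if
\begin{equation}\label{eq:avoid}
\nu(r)\le\sum_{\ell\notin J}r_\ell(\X_\ell\setminus\{w_\ell\}).
\end{equation}
For necessity, a table that avoids $C$ must have $X_\ell\ne w_\ell$ for some $\ell\notin J$ whenever $X_J\in C_J$. For sufficiency, start from a table that attains $\nu(r)$. Divide its mass on $C_J$ into pieces indexed by $\ell\notin J$, of sizes at most $r_\ell(\X_\ell\setminus\{w_\ell\})$. Assign $X_\ell\ne w_\ell$ on piece $\ell$, and complete each marginal arbitrarily.

Suppose covariate $\ell\in J$ takes $n_\ell\ge2$ values in $C$. Traversing a spanning tree of $C$ adds at most one new value per step, so $\sum_{\ell\in J}(n_\ell-1)\le s-1$. Merging all the unused values of each covariate does not change $\nu(r)$. Thus $\nu(r)$ is the value of a linear program with at most $\prod_J(n_\ell+1)\le3^s$ variables and $\sum_J(n_\ell+1)\le3s$ equations. Its dual polyhedron does not depend on $r$. It has $2^{O(s^2)}$ minimal faces, since each is determined by at most $3s$ of at most $3^s$ constraints. By duality, $\nu$ is the maximum of $2^{O(s^2)}$ fixed linear functions of $r$. Substituting into \eqref{eq:avoid} gives the remaining rows of $M$. All the vectors $b_g$ are obtained with $2^{O(s^2)}N$ operations.

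Now let $L\le2$ and let $\X$ be arbitrary. If $L=1$, then $Q_g$ is a point. If $L=2$, the tables form a transportation polytope on a bipartite graph, whose edges are parallel to alternating cycles. Each edge of a projection is parallel to the projection of an edge, so the edges of $Q_g$ have directions in $\{0,\pm1\}^s$. Lemma \ref{l:edge}(a), applied to $Q_g$ alone, gives $M$. Linear programming gives $b_g$.

\emph{Step 2.} By \eqref{eq:Rg}, the $R_g$ also share a constraint matrix with $2^{O(s^2)}$ rows. Every edge of every $R_g$ is parallel to the kernel of $2s-1$ linearly independent rows. Lemma \ref{l:edge} therefore applies with $|E|=2^{O(s^3)}$ and $|V|=2^{O(s^4)}$, which gives the representation and the running time. Enumerating the basic solutions of $R_g$ yields all the $H_g(v)$ in $2^{O(s^4)}$ operations per group. \qed

\subsection{Proof of Proposition \ref{p:gap}}

Multiplying all masses by a constant does not change $D$, so in the remaining proofs they need not sum to one. A \emph{point group} has all its members in one cell, with a common outcome of $0$ or $1$. Each construction places a point group in every target cell, so the convention for empty cells plays no role.

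Take a hypergraph on $\{1,\dots,s\}$ with vertex weights $\lambda_k$ and edges of size at most $q$, where $q\ge2$. Let $\alpha$ be the largest weight of an independent set, meaning a set that contains no edge. Add a vertex $0$ of weight zero and all the edges $\{0,k\}$. This does not change $\alpha$.

For each $k\ge1$ create two point groups of mass $\eta$, one at $(1,k)$ with outcome $1$ and one at $(0,k)$ with outcome $0$. For each edge $e$ create a group of mass $|e|$ with outcome $0$. It has mass $1$ on each value $X_2\in e$ and mass $1$ on $X_1=1$. A table for this group is any way of dividing one unit among the cells $(1,k)$ with $k\in e$. If $f_k$ is the total that $(1,k)$ receives, then
\[
\theta=\sum_k\lambda_k\frac{\eta}{\eta+f_k}.
\]
All cells $(0,k)$ have mean zero, so the adjusted gap also equals $\theta$.

The set $\{k:f_k<1/q\}$ is independent, so $\tu\le\alpha+q\eta$. Sending each edge's unit outside an independent set of largest weight gives $\tu\ge\alpha$. Sending the unit of each edge $\{0,k\}$ to $k$ gives $\tl\le\eta$. Since $\theta$ is continuous on the convex set of tables, all intermediate values occur.

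\cite{dinur2005} prove that for all $q\ge3$ and small $\delta>0$ it is NP-hard to distinguish $\alpha\le\delta$ from $\alpha\ge1-1/(q-1)-\delta$. Choosing $1/(q-1)$, $\delta$ and $q\eta$ all at most $\varepsilon/2$ proves (i).

For (ii), take a graph and set $q=2$, $\lambda_k=1/s$ and $\eta=1/(8s)$. An estimate of $\tu$ with error at most $1/(4s)$ lies in $[\alpha-1/(4s),\alpha+1/(2s)]$, so it determines the independence number $s\alpha$. Under the exponential time hypothesis this number cannot be computed in time $2^{o(s)}$ \citep{ipz2001}. \qed

\subsection{Proof of Proposition \ref{p:every}}

I reduce from Subset Sum \citep{garey1979}. Given positive integers $w_1,\dots,w_n$ with $n\ge2$ and sum $W$, and an integer $0<b\le W$, it asks whether some subset sums to $b$. I use the inequality
\begin{equation}\label{eq:chord}
\frac{1+w}{1+t}\le1+w-t\quad\text{for }0\le t\le w,\text{ with equality exactly when }t\in\{0,w\}.
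\end{equation}

Take $(n+1)n^2$ cells from a design in the family. Among them one can find either $n$ cells that differ in only one covariate, or $n+1$ pairwise nonadjacent cells. Indeed, if every cell has fewer than $n^2$ neighbors, greedy selection gives the second alternative. Otherwise, sort $n^2$ neighbors of one cell by the covariate in which they differ from it. Either one class has $n$ members, or there are more than $n$ classes. Members of different classes are at distance two.

\emph{Case 1: $x_1,\dots,x_n$ differ in only one covariate, say the first.} Put a point group of mass $1$ and outcome $1$ at each $x_j$. Add a group of mass $W$ with outcome $0$ and with mass $w_j$ on $X_1=x_{j1}$. In this group, covariate $2$ has mass $b$ on the cells' common value and mass $W-b$ on another value. All other covariates equal the common value. The masses $t_j$ that this group places at $x_j$ range over $0\le t_j\le w_j$ with $\sum_jt_j=b$. With $\lambda_j=1+w_j$, \eqref{eq:chord} gives $\theta\le n+W-b$. Equality is attainable exactly when a subset sums to $b$.

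\emph{Case 2: $x_0,\dots,x_n$ are pairwise nonadjacent.} Let $h_j\ge2$ be the distance from $x_j$ to $x_0$. Put point groups with outcome $1$ of mass $1$ at $x_0$ and of mass $h_j-1$ at $x_j$. For each $j\ge1$ add a group with outcome $0$, whose marginals are those of the table with mass $w_j$ at $x_0$ and mass $(h_j-1)w_j$ at $x_j$.

In this group $\phi(x_j)=0$. If a table places $t_j\in[0,w_j]$ at $x_0$, then by Lemma \ref{l:fr} it places at least $(h_j-1)t_j$ at $x_j$. Hence $d_j\le1/(1+t_j)$ and $d_0=1/(1+t)$, where $t=\sum_jt_j$. With $\lambda_j=1+w_j$ and $\lambda_0=-(1+b)^2$,
\[
\theta\le n+W-t-\frac{(1+b)^2}{1+t}\le n+W-1-2b.
\]
Equality requires $t_j\in\{0,w_j\}$ for all $j$, and $t=b$.

Conversely, suppose a subset sums to $b$. For $j$ in the subset, use the defining table. For any other $j$, put mass $w_j$ on each of the $h_j$ cells obtained by changing one covariate of $x_j$ to its different value in $x_0$. These cells are adjacent to $x_j$, so none is a target cell. Equality then holds. \qed

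\subsection{Proof of Proposition \ref{p:need}}

\emph{Part (i).} I reduce from positive one-in-three satisfiability \citep{garey1979}. Given triples $C\subseteq\{1,\dots,n\}$, it asks for $\xi\in\{0,1\}^n$ with $\sum_{i\in C}\xi_i=1$ for every $C$.

Following the idea of \cite{matsui1996}, I first express integrality by a single quadratic inequality. Let $\Pi$ be the polytope defined by the equations for the triples, by $t_n=v_n=0$, and, for $i=1,\dots,n$, by
\[
0\le\xi_i,w_i\le1,\qquad 4t_{i-1}=\xi_i+t_i,\qquad 16v_{i-1}=\xi_i+2w_i+v_i,\qquad 3w_i\ge3t_i+\xi_i-1.
\]
The recursions give $0\le t_i\le1/3$ and $0\le v_i\le1/5$. The choice $\xi_i=1/3$, $w_i=1$ shows that $\Pi$ is nonempty. On $\Pi$ we have $w_i\ge\xi_iw_i\ge\xi_it_i-\xi_i(1-\xi_i)/3$, so
\[
16(v_{i-1}-t_{i-1}^2)=v_i-t_i^2+\xi_i(1-\xi_i)+2(w_i-\xi_it_i)\ge v_i-t_i^2+\tfrac13\xi_i(1-\xi_i).
\]
Hence $v_0\le t_0^2$ forces $\xi$ to be binary. Conversely, a binary solution with $w_i=\xi_it_i$ lies in $\Pi$ and has $v_0=t_0^2$.

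Put $\tau=1/(1+t_0)$, $z_1=1-\tau$ and $z_2=1+4\tau(t_0+v_0)$. Clearing denominators gives
\begin{equation}\label{eq:hyp}
\frac{z_1}{1+z_1}-\frac{z_2}{1+z_2}\ge-\frac12\iff(1-z_1)(3+z_2)\le4\iff v_0\le t_0^2,
\end{equation}
since $(1-z_1)(3+z_2)=4\tau^2(1+2t_0+v_0)$.

Add slack variables to $\Pi$ and multiply all its variables and constants by $\tau$. Adjoin $\tau+\tau t_0=1$ and the definitions of $z_1,z_2$. In the scaled variables, together with $\tau,z_1,z_2$, this is a linear system $Mz=e$, $z\ge0$, with integer coefficients of absolute value at most $16$. No solution has $\tau=0$, because the scaled $\xi_i$ and the scaled $t_0$ would then vanish. So the solutions correspond exactly to the points of $\Pi$, and all their coordinates lie in $[0,4]$.

I represent this system by a three-way table, as in \cite{deloera2006}. For each variable $z_j$, take a cycle of length $2(2+\sum_i|M_{ij}|)$ that alternates between new values of $X_1$ and new values of $X_2$. Give every value marginal mass $4$. The masses on the edges of the cycle must then alternate between some $z_j\in[0,4]$ and $4-z_j$. Give each edge a single value of $X_3$, as follows. If $M_{ij}>0$, label $M_{ij}$ of the edges carrying $z_j$ with $i$. If $M_{ij}<0$, label $|M_{ij}|$ of the edges carrying $4-z_j$ with $i$. Label all remaining edges with $0$. Let $\X$ be the set of labeled edges.

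The mass of $X_3=i$ is $(Mz)_i+4\sum_j(-M_{ij})^+$. Prescribe it to be $e_i+4\sum_j(-M_{ij})^+$, and give the remainder to $X_3=0$. The tables are then exactly the solutions of the system. Let this be a group with outcome $1$, and let $x_1,x_2$ be edges carrying $z_1,z_2$. Add a point group of mass $1$ and outcome $0$ at each of these two cells. Then $d_k=z_k/(1+z_k)$. By \eqref{eq:hyp}, $\tu\ge-1/2$ if and only if the instance is satisfiable.

\emph{Part (ii).} I reduce from Partition \citep{garey1979}, the case $W=2b$ of Subset Sum. Put point groups of mass $1$ at $x_1$ with outcome $0$ and at $x_2$ with outcome $1$. For each $j$ add a group of mass $2w_j$ in which the outcome and both covariates have mean $1/2$. Its masses at the target cells satisfy $p_{1j}+p_{2j}=w_j$.

Let $P_k=\sum_jp_{kj}$. Let $B_1$ be the total failure mass of these groups at $x_1$, and let $B_2$ be their total success mass at $x_2$. Since $P_1+P_2=2b$,
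\[
\theta=1-\frac{1+B_1}{1+P_1}-\frac{1+B_2}{1+P_2}\le1-\frac2{1+b},
\]
with equality exactly when $B_1=B_2=0$ and $P_1=b$. In that case no group has both $p_{1j}>0$ and $p_{2j}>0$, since it would need $c_j(x_1)=1$ and $c_j(x_2)=0$, contrary to the restriction. So equality yields a subset that sums to $b$.

Conversely, take such a subset. For $j$ in it, put mass $w_j$ at each of $(0,0)$ and $(1,1)$, and let $c_j$ be the indicator of $X_2=0$. For any other $j$, put mass $w_j$ at each of $(1,0)$ and $(0,1)$, and let $c_j$ be the indicator of $X_2=1$. Let $c_g$ be constant in the point groups. The restriction holds and equality is attained. \qed

\end{document}
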